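\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}

\title{Stability of Random Polynomials of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A polynomial is stable if all of its iterates are irreducible over $\QQ$.
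We prove that a random monic polynomial of degree $n$ with integer coefficients in $[-H,H]$ is stable with probability tending to $1$ as $n,H\to\infty$, however slowly $H$ grows.
For every fixed $H\ge 50$, a positive proportion of these polynomials is stable as $n\to\infty$.
The same holds for the stronger property that the Galois group of each step in the tower of splitting fields contains the largest possible power of $A_n$.
\end{abstract}

\maketitle

\section{Introduction}

Let
\begin{equation}\label{eq:model}
f(X)=\xi_0+\xi_1X+\dots+\xi_{n-1}X^{n-1}+X^n,
\end{equation}
with $\xi_0,\dots,\xi_{n-1}$ drawn independently and uniformly from $\{-H,\dots,H\}$.
We write $f^m$ for the $m$-th iterate of $f$, with $f^0(X)=X$.
The polynomial $f$ is called \emph{stable} if $f^m$ is irreducible over $\QQ$ for every $m\ge1$.
How likely is $f$ to be stable when its degree is large?

For the first iterate alone, the question was raised by Odlyzko and Poonen \cite{OP} for coefficients in $\{0,1\}$.
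Konyagin \cite{Kon} ruled out factors of degree up to $cn/\log n$.
Bary-Soroker and Kozma \cite{BK} proved irreducibility with probability tending to $1$ when the coefficients range over an interval whose length has four distinct prime factors.
Breuillard and Varj\'u \cite{BV} treated general coefficients, assuming the Riemann hypothesis for Dedekind zeta functions.
Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK} proved unconditionally that for fixed $H\ge17$, given $\xi_0\neq0$, the Galois group of $f$ contains $A_n$ with probability tending to $1$.
The group is in fact $S_n$ with high probability when $H\to\infty$ at any rate, by Bary-Soroker and Goldgraber \cite{BG}, and when $H$ is a large constant, by Blachar, Breuillard and Kozma \cite{BBK}.
For the conjecture of Odlyzko and Poonen itself, see Kogler \cite{Kog}.

The study of iterates began with Odoni \cite{Odo}; see \cite[Section 19]{Trends} for a survey.
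He showed that the $m$-th iterate of the generic polynomial of degree $n$ has as its Galois group the $m$-fold wreath power of $S_n$.
Hilbert's irreducibility theorem then controls any fixed number of iterates of $f$ when $n$ is fixed and $H\to\infty$, but it does not control all of them at once.
For $n=2$, Jones \cite{Jon} and Ahmadi, Luca, Ostafe and Shparlinski \cite{ALOS} showed that stability is typical.
In higher degree, Looper \cite{Loo}, Kadets \cite{Kad}, Specter \cite{Spe}, and Benedetto and Juul \cite{BJ} constructed polynomials all of whose iterates have maximal Galois group.
Their source of stability is a condition of Eisenstein type, and $f$ is Eisenstein at a given prime with probability at most $(2/3)^n$.
K\"onig, Neftin and Rosenberg \cite{KNR} proved that the Galois group of $f^m-t$ is large for a very general class of polynomials, where $t$ is a variable.
We know of no earlier result that bounds the probability of stability away from zero as $n\to\infty$.

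Our result concerns Galois groups as well, and it allows a base point $b\in\ZZ$.
Let $V_m$ be the set of roots of $f^m-b$ and let $K_m=\QQ(V_m)$.
The group $\Gal(K_{m+1}/K_m)$ is a subgroup of $\prod_{\alpha\in V_m}\Sym(f^{-1}(\alpha))$.
We call the pair $(f,b)$ \emph{large} if for every $m\ge0$ the polynomial $f^{m+1}-b$ is irreducible over $\QQ$ and
\begin{equation}\label{eq:large}
\Gal(K_{m+1}/K_m)\supseteq\prod_{\alpha\in V_m}\Alt\bigl(f^{-1}(\alpha)\bigr)\cong A_n^{\,n^m}.
\end{equation}
If $(f,b)$ is large, then the conjugate polynomial $f(X+b)-b$ is stable.

\begin{thm}\label{thm:main}
Let $f$ be the random polynomial \eqref{eq:model}.
\begin{enumerate}
\item For every $\eps>0$ there is $H_0$ such that for all $H\ge H_0$,
\[
\Pr\bigl((f,0)\text{ is large}\mid \xi_0\ne0\bigr)\ge1-\exp\bigl(-H^{1/4-\eps}\bigr)-o(1).
\]
\item There is an absolute constant $c_0>0$ such that for all $H\ge50$,
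\[
\Pr\bigl((f,0)\text{ is large}\mid \xi_0\ne0\bigr)\ge c_0-o(1).
\]
\item For all $H\ge50$,
\[
\Pr\bigl((f,b)\text{ is large for some integer }0\le b<2\cdot210^2\bigr)=1-o(1).
\]
\end{enumerate}
Each term $o(1)$ tends to $0$ as $n\to\infty$, uniformly in $H$.
\end{thm}

The event $\xi_0=0$ has probability $1/(2H+1)$ and makes $f$ reducible.
By part (1), in large degree all other causes of instability together are much rarer than this one.
We expect that for fixed $H$ the probability in parts (1) and (2) tends to $1$, but we do not prove this.
Part (3) gives that conclusion after a bounded translation.

In the model of \cite{BG}, where $H$ is allowed to grow, the question has a complete answer.

\begin{cor}\label{cor:growing}
Let $H=H(n)$ tend to infinity at any rate. With probability tending to $1$ as $n\to\infty$, all of the following hold.
\begin{enumerate}
\item The polynomial $f$ is stable.
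\item For every $m\ge 1$, the Galois group of $f^m$ has order at least $(n!/2)^{1+n+\dots+n^{m-1}}$.
\item For every $a\in\ZZ$, the primes that divide some term of $f(a),f^2(a),\dots$ have density zero.
\end{enumerate}
\end{cor}

The first two assertions are contained in Theorem~\ref{thm:main}(1). For the third we also need

\begin{prop}\label{prop:density}
Let $f\in\ZZ[X]$ be monic of degree $n\ge4$ with $(f,0)$ large, and let $a\in\ZZ$.
Then the primes dividing $f^m(a)$ for some $m\ge1$ have natural density zero among all primes.
\end{prop}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
Assume that $f^m-b$ is irreducible and let $\alpha$ be one of its roots.
We have to show that $f-\alpha$ is irreducible over $\QQ(\alpha)$.
This field depends on $f$ and has degree $n^m$, with $m$ unbounded.

Suppose that $b$ is periodic under $f$ modulo a prime $p$, and that a mild condition modulo $p^2$ holds.
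We then call $p$ \emph{good}.
By Hensel's lemma, $\QQ(\alpha)$ has a prime with residue field $\FF_p$, whatever the value of $m$ (Proposition~\ref{prop:lift}).
A factor of $f-\alpha$ therefore reduces to a factor of one of the $p$ polynomials $f-t\in\FF_p[X]$.
In this way finitely many congruence conditions control the whole tower (Proposition~\ref{prop:criterion}).

Four small good primes suffice to exclude factors of large degree.
Here we follow the four-prime method of \cite{BK,BKK}, which has its origin in \cite{PPR}.
One more good prime, with a prescribed configuration of preimages, excludes factors of bounded degree and shows that different fibers are permuted independently.

It remains to find good primes.
The values of $f$ and $f'$ at the non-zero residues become independent and uniform modulo $p^2$ (Proposition~\ref{prop:jets}).
So $f$ behaves like a random map, and a prime $p\nmid\xi_0$ is good for $(f,0)$ with probability $\gg p^{-1/2}$.
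We can use the primes up to about $H^{1/2}$, which explains the exponent $1/4$.

Sections~\ref{sec:lift} and~\ref{sec:criterion} contain the deterministic part of the argument.
Section~\ref{sec:walks} proves two equidistribution statements.
They are applied to divisors in Section~\ref{sec:divisors} and to orbits in Section~\ref{sec:orbits}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}, and Proposition~\ref{prop:density} in Section~\ref{sec:density}.

\section{Preimages in \texorpdfstring{$p$}{p}-adic fields}\label{sec:lift}

In this section and the next, $f\in\ZZ[X]$ is a fixed monic polynomial of degree $n\ge2$, and $b\in\ZZ$.
A bar denotes reduction to the residue field.
A finite extension of $\QQ_p$ is \emph{totally ramified} if its residue field is $\FF_p$. This includes $\QQ_p$ itself.

\begin{defn}
A prime $p$ is \emph{good} for $(f,b)$ if there is $j\ge1$ such that $f^j(b)\equiv b\pmod p$ and
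\[
(f^j)'(b)\not\equiv0\pmod p\qquad\text{or}\qquad f^j(b)\not\equiv b\pmod{p^2}.
\]
The set $\{f^i(b)\bmod p: i\ge0\}$ is then called the \emph{cycle of $b$ modulo $p$}.
\end{defn}

Local conditions that persist along a backward orbit appear in \cite{Odo} for Eisenstein polynomials, and in \cite[Section 4]{Kad} for other Newton polygons.
We keep track of the residue field only.

\begin{prop}\label{prop:lift}
Let $p$ be good for $(f,b)$ and let $m\ge0$.
Then $f^m-b$ has a root $\gamma$ in a totally ramified extension of $\QQ_p$, with $\bar\gamma$ in the cycle of $b$ modulo $p$.
\end{prop}

\begin{proof}
Put $g(X)=f^j(X+b)-b$, so that $g^i(X)=f^{ij}(X+b)-b$ and $p\mid g^i(0)$.
Fix $i\ge1$ with $ij\ge m$.
We claim that $g^i$ has a root $y$ with $\bar y=0$ in a totally ramified extension.
Then $\gamma=f^{ij-m}(b+y)$ is as required.

If $p\nmid g'(0)$, then $(g^i)'(0)\equiv g'(0)^i\not\equiv0\pmod p$, and Hensel's lemma gives a root $y\in p\ZZ_p$.

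Otherwise $p\mid g'(0)$ and $v_p(g(0))=1$.
Then $g(x)\equiv g(0)\pmod{p^2}$ for all $x\in p\ZZ$, and hence $v_p(g^i(0))=1$.
By Hensel's lemma, $g^i=EW$ in $\ZZ_p[X]$, where $E$ is monic, $\bar E$ is a power of $X$, and $W(0)$ is a unit.
Thus $E$ is Eisenstein, and we take $y$ to be one of its roots.
\end{proof}

Every prime is good for some base point.

\begin{lem}\label{lem:base}
For every prime $p$ there is a residue class modulo $p^2$ such that $p$ is good for $(f,b)$ whenever $b$ lies in this class.
\end{lem}

\begin{proof}
Goodness depends only on $b$ modulo $p^2$.
The map $\bar f$ has a periodic point in $\FF_p$, so $f^j(b)\equiv b\pmod p$ for some $b$ and $j\ge1$.
If $p\nmid(f^j)'(b)$, we are done.
Otherwise $f^j(b+p)\equiv f^j(b)\pmod{p^2}$, so $p$ is good for at least one of $(f,b)$ and $(f,b+p)$.
\end{proof}

\section{A criterion modulo finitely many primes}\label{sec:criterion}

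Fix an integer $M\ge1$. Let $\ell$ be a prime and $t\in\FF_\ell$.
We say that $t$ has \emph{type $0$} if $\bar f-t\in\FF_\ell[X]$ has no irreducible factor of degree at most $M$.
We say that $t$ has \emph{type $1$} if $\bar f-t$ is the product of a linear polynomial and a polynomial with no such factor.
In the second case $\bar f-t$ has a simple root in $\FF_\ell$.

\begin{prop}\label{prop:criterion}
Let $n>216$ and let $\cP$ be a finite set of primes that are good for $(f,b)$. Assume the following.
\begin{enumerate}
\item[(C1)] There are no elements $t_p\in\FF_p$ $(p\in\cP)$ and no integer $M<k\le n/2$ such that, for every $p\in\cP$, the polynomial $\bar f-t_p$ has a divisor of degree $k$ in $\FF_p[X]$.
\item[(C2)] There is $p\in\cP$ such that, for every $t\in\FF_p$, the primes that divide the degree of at least one irreducible factor of $\bar f-t$ have product greater than $n^8$.
\item[(C3)] The integer $b$ has type $0$ modulo some prime, and type $1$ modulo some prime.
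\item[(C4)] There is a good prime $\ell$ such that, for every $z$ in the cycle of $b$ modulo $\ell$, the polynomial $\bar f-z$ has in $\FF_\ell$ a simple root of type $0$ and a simple root of type $1$.
\end{enumerate}
Then $(f,b)$ is large.
\end{prop}

We keep these hypotheses for the rest of the section.
We need a theorem of Bochert in the following weak form; see \cite[Theorem 5.4A]{DM}.

\begin{thm}\label{thm:bochert}
Let $\Gamma\le S_n$ be $2$-transitive, where $n>216$.
If some non-trivial element of $\Gamma$ moves fewer than $n/8$ points, then $\Gamma\supseteq A_n$.
\end{thm}

\begin{lem}\label{lem:types}
For every $m\ge0$ and $i\in\{0,1\}$, the polynomial $f^m-b$ has a root $\alpha^{(i)}$ in a totally ramified extension of some $\QQ_\ell$, whose reduction has type $i$.
If $m\ge1$, the two roots can be chosen in the same field and with $f(\alpha^{(0)})=f(\alpha^{(1)})$.
\end{lem}

\begin{proof}
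For $m=0$ this is (C3).
For $m\ge1$, take $\ell$ from (C4), and let $\gamma\in L$ be the root of $f^{m-1}-b$ given by Proposition~\ref{prop:lift}.
By Hensel's lemma, the two simple roots of $\bar f-\bar\gamma$ in (C4) lift to roots of $f-\gamma$ in $L$.
\end{proof}

\begin{lem}\label{lem:fiber}
Assume that $f^m-b$ is irreducible and let $\alpha\in V_m$.
Then $f^{m+1}-b$ is irreducible, and the Galois group $\Gamma$ of $f-\alpha$ over $\QQ(\alpha)$ contains $A_n$.
\end{lem}

\begin{proof}
Since $f^m-b$ is irreducible, each of its roots in a $p$-adic field defines an embedding of $\QQ(\alpha)$ into that field.
The coefficients of a monic factor of $f-\alpha$ are algebraic integers, so the factor can be reduced under any such embedding.

Suppose that $f-\alpha$ has a monic factor of degree $1\le k\le n/2$ over $\QQ(\alpha)$.
Reducing it under the embeddings given by Proposition~\ref{prop:lift} for $p\in\cP$, we get $k\le M$ from (C1).
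Reducing it under $\alpha\mapsto\alpha^{(0)}$ then contradicts the definition of type $0$.
So $f-\alpha$ is irreducible.
A root $\beta$ of $f-\alpha$ has degree $n^{m+1}$ over $\QQ$, and thus $f^{m+1}-b$ is irreducible.

Next suppose that $q=(f-\alpha)/(X-\beta)$ has a monic factor of degree $1\le k\le(n-1)/2$ over $\QQ(\beta)$.
Proposition~\ref{prop:lift} now gives embeddings of $\QQ(\beta)$, and (C1) again yields $k\le M$.
By Hensel's lemma, $f-\alpha^{(1)}$ has a root in the field of Lemma~\ref{lem:types}.
Embed $\QQ(\beta)$ by sending $\beta$ to this root.
Then $\bar q$ has no irreducible factor of degree at most $M$, a contradiction.
Hence $\Gamma$ is $2$-transitive.

To finish we use the minimal degree, as in \cite{LP}.
Take $p$ from (C2) and embed $\QQ(\alpha)$ into a totally ramified extension $L$ of $\QQ_p$.
The Galois group of $f-\alpha$ over $L$ is a subgroup of $\Gamma$.
It maps onto the Galois group of the residue extension, which is cyclic of order divisible by the degree of every irreducible factor of $\bar f-\bar\alpha$.
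So some $\sigma\in\Gamma$ has order $e$ divisible by distinct primes $r_1,\dots,r_s$ with $r_1\cdots r_s>n^8$.
Let $n_i$ be the number of points in cycles of $\sigma$ whose length is divisible by $r_i$.
Every cycle has length at most $n$, so
\[
\sum_{i=1}^s n_i\log r_i\le n\log n.
\]
Hence $n_i<n/8$ for some $i$.
The element $\sigma^{e/r_i}$ is non-trivial and moves at most $n_i$ points, and Theorem~\ref{thm:bochert} applies.
\end{proof}

\begin{lem}\label{lem:chief}
Let $m\ge1$. Assume that $f^m-b$ is irreducible and that \eqref{eq:large} holds with $0,\dots,m-1$ in place of $m$.
Then for $\alpha\in V_m$, the group $\Gal(K_m/\QQ(\alpha))$ has no quotient isomorphic to $A_n$ or $S_n$.
\end{lem}

\begin{proof}
For $0\le j\le m$ put $\alpha_j=f^{m-j}(\alpha)\in V_j$ and $T_j=\Gal(K_j/\QQ(\alpha_j))$. The group $T_0$ is trivial.
For $j\ge1$, restriction $T_j\to T_{j-1}$ is onto, because $\Gal(K_j/K_{j-1})$ is transitive on $f^{-1}(\alpha_{j-1})$.
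Its kernel contains
\[
\Alt\bigl(f^{-1}(\alpha_{j-1})\setminus\{\alpha_j\}\bigr)\times\prod_{\gamma\in V_{j-1}\setminus\{\alpha_{j-1}\}}\Alt\bigl(f^{-1}(\gamma)\bigr)
\]
with abelian quotient.
The first factor is a minimal normal subgroup of $T_j$.
So is the product of the factors over any one $T_{j-1}$-orbit in $V_{j-1}\setminus\{\alpha_{j-1}\}$.
This set is empty for $j=1$.
For $j\ge2$ each orbit in it has at least two points, by \eqref{eq:large} for $j-2$.

Thus $T_m$ has a chief series in which every factor is abelian, or $A_{n-1}$, or $A_n^s$ with $s\ge2$.
By the Jordan--H\"older theorem, $A_n$ is not a chief factor of $T_m$ or of any of its quotients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Lemma~\ref{lem:fiber} and induction show that every $f^m-b$ is irreducible.
The same lemma gives \eqref{eq:large} for $m=0$.
Let $m\ge1$ and assume \eqref{eq:large} for all smaller values.
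Put $G=\Gal(K_{m+1}/\QQ)$, and let $N$ be the commutator subgroup of $\Gal(K_{m+1}/K_m)$. It is normal in $G$.

Let $\alpha\in V_m$.
The group induced by $\Gal(K_{m+1}/K_m)$ on $f^{-1}(\alpha)$ is normal in the group $\Gamma$ of Lemma~\ref{lem:fiber}.
If it were trivial, then $f-\alpha$ would split in $K_m$, contrary to Lemma~\ref{lem:chief}.
So it contains the alternating group, and the projection
\[
\pi_\alpha\colon N\to\Alt\bigl(f^{-1}(\alpha)\bigr)
\]
is onto.
Write $\alpha\sim\alpha'$ if $\ker\pi_\alpha=\ker\pi_{\alpha'}$.
This equivalence relation is $G$-invariant. We claim that it is trivial.

Call two distinct points of $V_m$ \emph{siblings} if they have the same image under $f$.
Suppose that $\alpha\sim\alpha'$ with $\alpha\ne\alpha'$.
By the induction hypothesis, some element of $G$ fixes $\alpha$ and sends $\alpha'$ to a sibling.
So two siblings are equivalent.
The induction hypothesis also shows that $G$ is transitive on ordered pairs of siblings, so any two siblings are equivalent.

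Let $L/\QQ_\ell$ be the field of Lemma~\ref{lem:types}, and fix an embedding $\overline\QQ\subseteq\overline L$.
The roots $\alpha^{(0)},\alpha^{(1)}\in L$ are siblings, and hence equivalent.
An isomorphism between alternating groups of degree $n\ge7$ is induced by a unique bijection of the underlying sets.
So there is a unique $N$-equivariant bijection
\[
\iota\colon f^{-1}(\alpha^{(0)})\to f^{-1}(\alpha^{(1)}).
\]
Since $N$ is normal in $G$, uniqueness implies that $\iota$ commutes with every element of $G$ that fixes $\alpha^{(0)}$ and $\alpha^{(1)}$.
In particular it commutes with $\Gal(\overline L/L)$.
But $f-\alpha^{(1)}$ has a root in $L$ by Hensel's lemma, whereas $f-\alpha^{(0)}$ has none, since its reduction has no root in $\FF_\ell$.
This contradiction proves the claim.

Now fix $\alpha$.
For $\alpha'\ne\alpha$, the kernels of $\pi_\alpha$ and $\pi_{\alpha'}$ are distinct and have the same order.
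As $A_n$ is simple, $\pi_\alpha$ maps $\ker\pi_{\alpha'}$ onto $\Alt(f^{-1}(\alpha))$.
As $A_n$ is perfect, the same is true of an iterated commutator of all the subgroups $\ker\pi_{\alpha'}$ with $\alpha'\ne\alpha$.
This commutator acts trivially on all other fibers.
So $N$ contains each factor $\Alt(f^{-1}(\alpha))$, which is \eqref{eq:large}.
\end{proof}

\section{Random walks on finite quotients of \texorpdfstring{$\ZZ[X]$}{Z[X]}}\label{sec:walks}

We return to the random polynomial \eqref{eq:model}.
In this section and the next, probabilities are conditional on an arbitrary value of $\xi_0$.
All estimates are uniform in this value and in $H$.

Write $e(\theta)=e^{2\pi i\theta}$ and $\phi(\theta)=|\Ex\, e(\theta\xi_1)|$.
Grouping $2H$ of the values of $\xi_1$ into consecutive pairs gives
\begin{equation}\label{eq:one-step}
\phi(\theta)\le\frac{1+2H|\cos\pi\theta|}{2H+1}\le\frac{1+2|\cos\pi\theta|}{3}.
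\end{equation}

Our first statement concerns fixed moduli.
Shmueli \cite[Sections 4--5]{Shm} proved the equidistribution of the Taylor coefficients of a random polynomial at one point modulo a prime power; see also \cite[Proposition 23]{BV}.
We need several points and several primes at once, and the same Fourier argument gives this.

\begin{prop}\label{prop:jets}
Fix $M\ge1$ and a finite set $\Lambda$ of primes. For all $\ell\in\Lambda$, consider
\begin{itemize}
\item the pairs $(f(r),f'(r))\bmod\ell^2$, for $r=1,\dots,\ell-1$;
\item the residues $\bar f\bmod I$, for the monic irreducible $I\in\FF_\ell[X]$ with $2\le\deg I\le M$.
\end{itemize}
As $n\to\infty$, their joint law converges to that of independent uniform random variables.
\end{prop}

\begin{proof}
Let $\Psi_\ell$ be the product of the polynomials $(X-r)^2$ and of monic lifts of the $I$, and let
\[
R=\prod_{\ell\in\Lambda}(\ZZ/\ell^2\ZZ)[X]/(\Psi_\ell).
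\]
By the Chinese remainder theorem, it suffices to show that the image of $f$ in $R$ becomes uniform.
The element $X$ is a unit of $R$, say of order $T$, and its powers generate $R$ additively.
So a non-trivial additive character $\chi$ of $R$ satisfies $\chi(X^j)\neq1$ for at least one of any $T$ consecutive exponents $j$.
By independence and \eqref{eq:one-step}, $|\Ex\,\chi(f)|\le\rho^{\lfloor(n-1)/T\rfloor}$, where $\rho<1$ depends only on $R$.
Fourier inversion completes the proof.
\end{proof}

Our second statement concerns moduli of degree up to slightly more than $n/2$, on average.
Let $\cP$ be a set of four primes with product $P$. We call $\cP$ \emph{admissible for $H$} if
\begin{equation}\label{eq:admissible}
\frac1{\sqrt Q}+\frac{\sqrt Q\,(1+\log Q)}{2H+1}\le0.99\qquad\text{for all }Q\mid P,\ Q>1.
\end{equation}
We use two examples.
The set $\{2,3,5,7\}$ is admissible for $H\ge50$: the left side is below $0.98$ for $Q=210$, and below $0.82$ for the other divisors.
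Any four primes not exceeding $Y$ are admissible if
\begin{equation}\label{eq:Y}
Y^2(1+4\log Y)\le H/2,
\end{equation}
since then the left side is at most $1/\sqrt2+1/4$.

A \emph{modulus} is a tuple $D=(D_p)_{p\in\cP}$ of monic polynomials $D_p\in\FF_p[X]$ not divisible by $X$.
We put $|D|=\prod_pp^{\deg D_p}$. Products and divisibility of tuples are taken componentwise.
The following estimate and its proof are essentially those of \cite{BKK}.

\begin{prop}\label{prop:level}
Let $\cP$ be admissible for $H$ and put $\delta=1/(200\log P)$.
Let $t_p\in\FF_p$ and $g=(\bar f-t_p)_{p\in\cP}$. Then
\[
\Delta:=\sum_{D}\Bigl|\Pr(D\text{ divides }g)-\frac1{|D|}\Bigr|\ll\exp(-c\sqrt n),
\]
where $D$ runs over the moduli with $\deg D_p\le(1/2+\delta)n$ for all $p$.
The constant $c>0$ and the implied constant depend only on $\cP$.
\end{prop}

\begin{lem}\label{lem:L1}
If $\cP$ is admissible for $H$, $Q\mid P$ and $Q>1$, then for every real $\theta$,
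\[
\sum_{r=0}^{Q-1}\phi(\theta+r/Q)\le0.99\sqrt Q.
\]
\end{lem}

\begin{proof}
Let $\|x\|$ be the distance from $x$ to $\ZZ$. Summing a geometric series gives $\phi(x)\le1/(2(2H+1)\|x\|)$.
Order the $Q$ points as $x_0,\dots,x_{Q-1}$ by increasing $\|x_i\|$.
Then $\|x_i\|\ge i/(2Q)$, so the sum is at most $1+Q(1+\log Q)/(2H+1)$.
Now use \eqref{eq:admissible}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:level}]
The additive characters modulo $D$ correspond to tuples $\lambda=(\lambda_p)$ of linear functionals $\lambda_p\colon\FF_p[X]\to\FF_p$ that vanish on the ideals $(D_p)$.
Let $E_p$ be the monic generator of the largest ideal on which $\lambda_p$ vanishes.
Then $\lambda$ defines a character modulo $D$ exactly when $E\mid D$.
Put $\theta_j=\sum_p\lambda_p(X^j)/p\bmod1$. This number determines each $\lambda_p(X^j)$.
By Fourier inversion,
\[
\Bigl|\Pr(D\text{ divides }g)-\frac1{|D|}\Bigr|\le\frac1{|D|}\sum_{\lambda\ne0:\ E\mid D}\ \prod_{j=1}^{n-1}\phi(\theta_j).
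\]
The sum of $1/|D|$ over the multiples of $E$ in our range is at most $(n+1)^4/|E|$.
Hence $\Delta\le(n+1)^8\max S$, where
\[
S=\prod_pp^{-d_p}\sum_{\lambda:\ \deg E_p=d_p\ \forall p}\ \prod_{j=1}^{n-1}\phi(\theta_j).
\]
Here the maximum is over the tuples $(d_p)$ with $1\le d:=\max_pd_p\le(1/2+\delta)n$, and only those $\lambda$ occur for which $E$ is a modulus.

Among these functionals, $\lambda_p$ is determined by its values at $X,\dots,X^{2d_p}$.
Indeed, the difference of two of them vanishes on an ideal generated by a polynomial of degree $2d_p$ prime to $X$, and these powers span the quotient.
So $\theta_1,\dots,\theta_{2d}$ determine $\lambda$.
Moreover, for $j\le2d$, once $\theta_1,\dots,\theta_{j-1}$ are given, $\theta_j$ lies in a fixed coset of $Q_j^{-1}\ZZ/\ZZ$, where
\[
Q_j=\prod_{p:\ 2d_p\ge j}p>1,\qquad\prod_{j=1}^{2d}\sqrt{Q_j}=\prod_pp^{d_p}.
\]

Suppose first that $2d\le n-1$.
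Any $d$ consecutive powers of $X$ span $\FF_p[X]/(E_p)$, so no $d$ consecutive $\theta_j$ vanish.
By \eqref{eq:one-step}, the product of $\phi(\theta_j)$ over $2d<j<n$ is at most $\rho^{\lfloor(n-1)/d\rfloor-2}$, with $\rho=(1+2\cos(\pi/P))/3<1$.
Summing over $\theta_{2d},\dots,\theta_1$ in this order and using Lemma~\ref{lem:L1}, we get
\[
S\le0.99^{2d}\rho^{\lfloor(n-1)/d\rfloor-2}\ll\exp(-c'\sqrt n).
\]
If $2d\ge n$, we sum in the same order and bound the sum over $\theta_j$ by $Q_j$ for $j\ge n$. This gives
\[
S\le0.99^{n-1}P^{(2d-n+1)/2}\le0.99^{n-1}e^{n/200}\sqrt P\ll e^{-n/200}.\qedhere
\]
\end{proof}

\section{The divisors of \texorpdfstring{$f-t$}{f-t} modulo four primes}\label{sec:divisors}

We now verify conditions (C1) and (C2). Implied constants in this section depend only on $\cP$.

\begin{prop}\label{prop:divisors}
Let $\cP$ be admissible for $H$, and let $M$ and $n$ be sufficiently large in terms of $\cP$.
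Then \textup{(C1)} fails with probability $O(1/\log M)$, and \textup{(C2)} fails with probability $O(1/\log n)$.
\end{prop}

There are only $P$ tuples $(t_p)$, so we may fix one and put $g=(\bar f-t_p)_{p\in\cP}$.
Let $\cI(y)$ be the disjoint union, over $p\in\cP$, of the sets of monic irreducible $I\ne X$ in $\FF_p[X]$ with $\deg I\le y$.
We regard each $I$ as a modulus whose other three components are $1$.
Let $\omega(y)$ be the number of $I\in\cI(y)$ that divide $g$.
By the prime polynomial theorem,
\begin{equation}\label{eq:ppt}
\sum_{\substack{I\in\FF_p[X]\\ \deg I=d}}\frac1{|I|}=\frac1d+O(p^{-d/2}),\qquad\sum_{I\in\cI(y)}\frac1{|I|}=4\log y+O(1).
\end{equation}

\begin{lem}\label{lem:variance}
Let $\cJ\subseteq\cI(n/4)$ and $s=\sum_{I\in\cJ}1/|I|$, and let $W$ be the number of $I\in\cJ$ dividing $g$.
For large $n$ we have $\Ex(W-s)^2\le s+1$.
\end{lem}

\begin{proof}
We have $|\Ex W-s|\le\Delta$ and $\Ex\,W(W-1)\le s^2+2\Delta$.
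So $\Ex(W-s)^2\le s+O((1+s)\Delta)$.
Since $s\ll\log n$, the claim follows from Proposition~\ref{prop:level}.
\end{proof}

As in \cite{PPR,EFG,BKK}, polynomials with unusually many small factors have to be discounted. We do this with a weight.

\begin{lem}\label{lem:weight}
Let $2\le y\le n^{0.9}$, and let $y\le k_p\le n/2$ be integers for $p\in\cP$.
Let $Z$ be the number of moduli $D\mid g$ with $\deg D_p=k_p$ for all $p$.
For large $n$,
\[
\Ex\bigl[2^{-\omega(y)}Z\bigr]\ll y^{-4}.
\]
\end{lem}

\begin{proof}
Let $\omega_D$ be the number of $I\in\cI(y)$ dividing $D$. With $D$ running over the moduli of the given degrees,
\begin{equation}\label{eq:expand}
2^{-\omega(y)}Z=\sum_D2^{-\omega_D}\,\mathbf 1_{D\mid g}\prod_{I\in\cI(y),\ I\nmid D}\Bigl(1-\tfrac12\mathbf 1_{I\mid g}\Bigr).
\end{equation}
Put $v=\lceil\log^2n\rceil$.
For numbers $z_I\in[0,1]$ with elementary symmetric functions $e_j$, the Bonferroni inequalities say that
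\begin{equation}\label{eq:bonferroni}
\prod_I(1-z_I)\le\sum_{j=0}^{2v}(-1)^je_j\le\prod_I(1-z_I)+e_{2v+1}.
\end{equation}
Apply the first inequality in \eqref{eq:expand} and take expectations.
We obtain a combination, with coefficients in $[-1,1]$, of the probabilities that $DB$ divides $g$.
Here $B$ is a product of at most $2v$ distinct elements of $\cI(y)$ that do not divide $D$.
The components of $DB$ have degree at most $n/2+2vy\le(1/2+\delta)n$, and each modulus arises as $DB$ at most $(4n+1)^{2v}$ times.
So replacing each probability by $1/|DB|$ costs at most $(4n+1)^{2v}\Delta\ll n^{-4}$.

Next apply the second inequality in \eqref{eq:bonferroni}, with $z_I=1/(2|I|)$.
By \eqref{eq:ppt}, $e_{2v+1}\le O(\log n)^{2v+1}/(2v+1)!\ll n^{-4}$. Also $\sum_D1/|D|\le1$. Therefore
\begin{equation}\label{eq:main-term}
\Ex\bigl[2^{-\omega(y)}Z\bigr]\le\prod_{I\in\cI(y)}\Bigl(1-\frac1{2|I|}\Bigr)\sum_D\frac{h(D)}{|D|}+O(n^{-4}),
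\qquad h(D)=\prod_{I\in\cI(y),\ I\mid D}\frac1{2-1/|I|}.
\end{equation}
The first product is $O(y^{-2})$ by \eqref{eq:ppt}.

The sum over $D$ is a product of four sums, one for each $p$.
Consider one of them, so that $D,E,I$ now denote monic polynomials in $\FF_p[X]$ prime to $X$.
We use the relations
\[
\deg D=\sum_{I^a\mid D,\ a\ge1}\deg I,\qquad h(I^aE)\le h(E),\qquad\sum_{\deg I^a=i}\deg I\le p^i.
\]
Together with \eqref{eq:ppt} they give
\[
k_p\sum_{\deg D=k_p}\frac{h(D)}{|D|}\le\sum_{\deg E<k_p}\frac{h(E)}{|E|}\le\prod_{\deg I\le k_p}\Bigl(1+\frac{h(I)}{|I|-1}\Bigr)\ll y^{1/2}\cdot\frac{k_p}y.
\]
So each of the four sums is $O(y^{-1/2})$, and the lemma follows from \eqref{eq:main-term}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:divisors}]
We begin with (C1).
Define $y_0=M^{0.9}$ and $y_{i+1}=y_i^{1.005}$.
If $y_i\le n^{0.91}$, then Lemma~\ref{lem:variance}, \eqref{eq:ppt} and Chebyshev's inequality give
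$\Pr(\omega(y_i)>4.01\log y_i)\ll1/\log y_i$.
These bounds form a geometric series.
Since $\omega$ is monotone and $4.01\cdot1.005<4.04$, outside an event of probability $O(1/\log M)$ we have
\begin{equation}\label{eq:typical}
\omega(y)\le4.04\log y\qquad\text{for all }M^{0.9}\le y\le n^{0.9}.
\end{equation}

We may assume $M<n/2$, as otherwise (C1) is vacuous. Put $J=\lceil\log M\rceil$.
If $X^{J+1}$ divides $g_p$, then $p$ divides $\xi_1,\dots,\xi_J$.
The probability that this happens for some $p\in\cP$ is at most $4(2/3)^J\ll1/\log M$. We discard this event too.

Suppose now that every $g_p$ has a divisor of degree $k$, where $M<k\le n/2$, and put $y=k^{0.9}$.
Removing the powers of $X$, we find a modulus $D\mid g$ whose degrees satisfy $y\le k-J\le k_p\le k$.
For each of the $(J+1)^4$ choices of $(k_p)$, Lemma~\ref{lem:weight} bounds the probability that $Z\ge1$ and \eqref{eq:typical} holds by
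\[
y^{4.04\log2}\,\Ex\bigl[2^{-\omega(y)}Z\bigr]\ll k^{-0.9(4-4.04\log2)}\le k^{-1.07}.
\]
The total over all $k>M$ is $O(J^4M^{-0.07})=O(1/\log M)$.

We turn to (C2). Fix $p\in\cP$.
For $0\le i<80$, let $R_i$ be the set of primes $r$ with
\[
n^{(100+i)/1000}<r\le n^{(101+i)/1000}.
\]
Let $\cJ_i$ consist of the monic irreducible polynomials in $\FF_p[X]$ of degree $rd$, where $r\in R_i$ and $1\le d\le n^{1/20}$.
These degrees are distinct for distinct pairs $(r,d)$, and they are at most $n^{0.23}$.
By \eqref{eq:ppt} and Mertens' theorem, $\sum_{I\in\cJ_i}1/|I|\gg\log n$.
By Lemma~\ref{lem:variance}, with probability $1-O(1/\log n)$ the polynomial $g_p$ has a factor in every $\cJ_i$.
This supplies $80$ distinct primes greater than $n^{1/10}$, whose product exceeds $n^8$.
\end{proof}

\section{The orbit of the base point modulo \texorpdfstring{$p^2$}{p\string^2}}\label{sec:orbits}

Here we use Proposition~\ref{prop:jets} to produce good primes.
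We refer to the limit law in that proposition as the \emph{uniform model}.
If $x\equiv r\pmod p$ with $1\le r<p$, then
\begin{equation}\label{eq:taylor}
f(x)\equiv f(r)+(x-r)f'(r)\pmod{p^2}.
\end{equation}
So $f(x)\bmod p^2$ depends only on $x$ and on the pair attached to $r$, and in the uniform model it is uniform.

\begin{prop}\label{prop:good}
Condition on $\xi_0$, and let $p\nmid\xi_0$ be prime.
There is an event $\mathcal E_p$, determined by the pairs $(f(r),f'(r))\bmod p^2$ for $1\le r<p$, on which $p$ is good for $(f,0)$.
Its probability in the uniform model is at least $1/(16\sqrt p)$.
\end{prop}

\begin{proof}
Put $x_i=f^i(0)$, so that $x_1=\xi_0$.
For $1\le j\le\sqrt p$, consider the event that $x_1,\dots,x_j$ are distinct and non-zero modulo $p$, and $v_p(x_{j+1})=1$.
These events are disjoint, and each of them makes $p$ good. Let $\mathcal E_p$ be their union.

As long as the orbit visits new non-zero residues, \eqref{eq:taylor} shows that its next term is uniform modulo $p^2$ given the earlier ones.
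So the $j$-th event has probability
\[
\frac{p-1}{p^2}\prod_{i=2}^j\Bigl(1-\frac ip\Bigr)\ge\frac1{2p}\Bigl(1-\frac{j(j+1)/2-1}p\Bigr)\ge\frac1{8p}.
\]
There are at least $\sqrt p/2$ values of $j$.
\end{proof}

\begin{prop}\label{prop:auxiliary}
Fix $b\in\ZZ$ and $M\ge1$.
Conditionally on $\xi_0\ne b$, conditions \textup{(C3)} and \textup{(C4)} hold with probability $1-o(1)$ as $n\to\infty$, uniformly in $H$.
\end{prop}

\begin{lem}\label{lem:one-prime}
Condition on $\xi_0$. Let $\ell>20$ be a prime with $\ell\nmid\xi_0-b$, and with $\ell\nmid b$ if $b\ne0$.
Each of the following events contains an event that is determined by the variables attached to $\ell$ in Proposition~\ref{prop:jets} and has probability $\gg_M1/\ell$ in the uniform model:
$b$ has type $0$ modulo $\ell$; $b$ has type $1$ modulo $\ell$; the prime $\ell$ satisfies \textup{(C4)}.
\end{lem}

\begin{proof}
By assumption, $X\nmid\bar f-b$.
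There are at most $\ell^d$ monic irreducible polynomials of degree $d$.
So $b$ has type $0$ with probability at least $\prod_{d\le M}(1-\ell^{-d})^{\ell^d}\gg_M1$.
For type $1$, choose $r\in\FF_\ell^\times$ and require that $\bar f(r)=b$, that $\bar f'(r)\ne0$, and that no other irreducible polynomial of degree at most $M$ divides $\bar f-b$.
These $\ell-1$ events are disjoint, and each has probability $\gg_M1/\ell$.

For (C4), put $w=b$ if $b\ne0$, and $w=\xi_0=f(0)$ if $b=0$. In both cases $\bar w\ne0$.
Let $C=\{\bar b,\bar w\}$.
Choose distinct elements
\[
u_{z,0},\ u_{z,1},\ s_z\in\FF_\ell\setminus\{0,\bar w,\bar\xi_0\}\qquad(z\in C).
\]
There are $a=3|C|\le6$ of them. Let $U$ be the set of all the $u_{z,i}$. We require that
\begin{enumerate}
\item $v_\ell(f(w)-b)=1$;
\item $\bar f(u_{z,0})=\bar f(u_{z,1})=z$ and $\bar f(s_z)=u_{z,1}$ for $z\in C$, and $\bar f'$ vanishes at none of the $a$ chosen points;
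\item $\bar f(x)\notin C\cup U$ for every $x\in\FF_\ell^\times$ other than $\bar w$ and the chosen points;
\item $\bar f\bmod I\notin U$ for every irreducible $I$ with $2\le\deg I\le M$.
\end{enumerate}
By (1), $\ell$ is good and the cycle of $b$ is $C$.
Neither $\bar f(0)$ nor $\bar f(\bar w)$ lies in $U$, so (2)--(4) show that $u_{z,i}$ is a simple root of $\bar f-z$ of type $i$.
Thus (C4) holds.

In the uniform model, these requirements have probability at least
\[
\frac{\ell-1}{\ell^2}\cdot\ell^{-a}\Bigl(1-\frac1\ell\Bigr)^a\Bigl(1-\frac6\ell\Bigr)^\ell\prod_{d=2}^M\Bigl(1-\frac4{\ell^d}\Bigr)^{\ell^d}\gg_M\ell^{-a-1}.
\]
Different choices of points give disjoint events.
Indeed, $u_{z,0}$ and $u_{z,1}$ are the only preimages of $z$ outside $\{0,\bar w\}$.
Of these two only $u_{z,1}$ has a preimage, and its only preimage is $s_z$.
There are at least $(\ell-9)^a$ choices, so the total probability is $\gg_M1/\ell$.
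\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:auxiliary}]
Fix a non-empty finite set $\Lambda$ of primes greater than $20$, none of which divides $b$ if $b\ne0$.
Put $s=\sum_{\ell\in\Lambda}1/\ell$.
Given $\xi_0\ne b$, a prime $\ell$ divides $\xi_0-b$ with probability at most $(1+|b|)/\ell$.
By Markov's inequality, outside an event of probability $O_b(1/s)$ we have
\[
\sum_{\ell\in\Lambda,\ \ell\nmid\xi_0-b}\frac1\ell\ge\frac s2.
\]
Condition on such a value of $\xi_0$.
In the uniform model, different primes are independent.
So by Proposition~\ref{prop:jets} and Lemma~\ref{lem:one-prime}, (C3) or (C4) fails with probability at most $3\exp(-c_Ms)+o(1)$, for some $c_M>0$.
Since $s$ can be made arbitrarily large, the proposition follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first combine the results of the previous sections.

\begin{lem}\label{lem:four}
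Fix $b\in\ZZ$ and a set $\cP$ of four primes. Then
\[
\Pr\bigl(\text{every }p\in\cP\text{ is good for }(f,b)\text{, and }(f,b)\text{ is not large}\mid\xi_0\ne b\bigr)\to0
\]
as $n\to\infty$, uniformly over the $H$ for which $\cP$ is admissible.
\end{lem}

\begin{proof}
Fix a large $M$. By Proposition~\ref{prop:criterion}, on this event one of (C1)--(C4) fails.
By Propositions~\ref{prop:divisors} and~\ref{prop:auxiliary}, this has probability $O_\cP(1/\log M)+o(1)$.
Let $n\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For parts (1) and (2) we condition on $\xi_0\neq0$, and we write $F(n,H)$ for the conditional probability that $(f,0)$ is not large.

(1) We may assume $\eps<1/4$.
Fix a large $Y$. Let $\Lambda$ be the set of primes in $(Y/2,Y]$, and put $R=\#\Lambda\gg Y/\log Y$.
An integer $d\ge1$ divides $\xi_0$ with probability at most $1/d$.
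So the probability that more than half of the primes in $\Lambda$ divide $\xi_0$ is at most $2^R(Y/2)^{-R/2}$.

For any other value of $\xi_0$, choose four disjoint subsets of $\Lambda$, each consisting of $\lfloor R/8\rfloor$ primes that do not divide $\xi_0$.
By Propositions~\ref{prop:jets} and~\ref{prop:good}, the probability that one of the subsets contains no good prime is at most
\[
4\exp\Bigl(-\frac{\lfloor R/8\rfloor}{16\sqrt Y}\Bigr)+o(1).
\]
If $H$ satisfies \eqref{eq:Y}, every four primes in $\Lambda$ are admissible.
Applying Lemma~\ref{lem:four} to each of these finitely many quadruples, we get
\[
F(n,H)\le\exp\bigl(-c\sqrt Y/\log Y\bigr)+o(1),
\]
uniformly in such $H$, with an absolute constant $c>0$.

Given $H_1\ge H_0(\eps)$, take $Y=H_1^{1/2-\eps}$. Then \eqref{eq:Y} holds for all $H\ge H_1$, and
\begin{equation}\label{eq:sup}
\limsup_{n\to\infty}\ \sup_{H\ge H_1}F(n,H)\le\exp\bigl(-H_1^{1/4-\eps}\bigr).
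\end{equation}
This proves (1) for each fixed $H\ge H_0$.
For uniformity, let $\eta>0$ and choose $H_1$ so that the right side of \eqref{eq:sup} is less than $\eta$.
For large $n$ we then have $F(n,H)\le\eta$ for all $H\ge H_1$, and only finitely many values of $H$ remain.

(2) With probability at least $1/420$ we have $\xi_0\equiv1\pmod{210}$.
Given such a value, Propositions~\ref{prop:jets} and~\ref{prop:good} show that $2,3,5,7$ are all good with probability at least $16^{-4}\cdot210^{-1/2}-o(1)$.
These primes are admissible for $H\ge50$, so Lemma~\ref{lem:four} gives (2).

(3) By Lemma~\ref{lem:base} and the Chinese remainder theorem, for every $f$ there are two integers $b\in[0,2\cdot210^2)$ for which $2,3,5,7$ are all good.
At least one of them differs from $\xi_0$.
Now apply Lemma~\ref{lem:four} to each of the $2\cdot210^2$ possible values of $b$, and take a union bound.
\end{proof}

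\section{The prime divisors of an orbit}\label{sec:density}

It remains to prove Proposition~\ref{prop:density}.
The reduction to a count of fixed points is due to Odoni \cite{Odo}, and the martingale argument to Jones \cite{Jon}.

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Since $f$ is stable, $f^i(a)\ne0$ for $i\ge1$.
Fix $m\ge1$. All but finitely many of the primes in question divide $f^i(a)$ for some $i\ge m$, and modulo such a prime $f^m$ has a root.
Let $\sigma$ be a Haar-random element of $\Gal(\bigcup_iK_i/\QQ)$, and let $Z_m$ be the number of its fixed points in $V_m$.
By Chebotarev's theorem, our primes have upper density at most $\Pr(Z_m>0)$.

Condition on the coset of $\sigma|_{K_{m+1}}$ modulo the normal subgroup $\prod_{\alpha\in V_m}\Alt(f^{-1}(\alpha))$.
This determines $\sigma|_{K_m}$.
By \eqref{eq:large}, the permutations that $\sigma$ induces on the fibers over its fixed points in $V_m$ are independent, and each is uniform on a coset of $A_n$.
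Such a permutation has one fixed point on average, because $A_n$ is transitive.
It has no fixed point with probability at least $2/n!$, because the cycle types $(n)$ and $(2,n-2)$ have opposite signs.
Hence
\[
\Ex\bigl[Z_{m+1}\mid\sigma|_{K_m}\bigr]=Z_m,\qquad\Pr\bigl(Z_{m+1}=0\mid\sigma|_{K_m}\bigr)\ge(2/n!)^{Z_m}.
\]
So $(Z_m)$ is a non-negative integer-valued martingale, and it is eventually constant almost surely.
By the second inequality, the constant is almost surely $0$.
Thus $\Pr(Z_m>0)\to0$.
\end{proof}

\begin{thebibliography}{ALOS12}

\bibitem[ALOS12]{ALOS}
O.~Ahmadi, F.~Luca, A.~Ostafe, and I.~E. Shparlinski.
On stable quadratic polynomials.
{\em Glasg. Math. J.}, 54:359--369, 2012.

\bibitem[BBK26]{BBK}
G.~Blachar, E.~Breuillard, and G.~Kozma.
Galois groups of random polynomials of large degree.
arXiv:2609.40123, 2026.

\bibitem[BG25]{BG}
L.~Bary-Soroker and N.~Goldgraber.
Full Galois groups of polynomials with slowly growing coefficients.
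{\em Bull. Lond. Math. Soc.}, 57, 2025.

\bibitem[BIJ+19]{Trends}
R.~Benedetto et al.
Current trends and open problems in arithmetic dynamics.
{\em Bull. Amer. Math. Soc.}, 56:611--685, 2019.

\bibitem[BJ19]{BJ}
R.~L. Benedetto and J.~Juul.
Odoni's conjecture for number fields.
{\em Bull. Lond. Math. Soc.}, 51:237--250, 2019.

\bibitem[BK20]{BK}
L.~Bary-Soroker and G.~Kozma.
Irreducible polynomials of bounded height.
{\em Duke Math. J.}, 169:579--598, 2020.

\bibitem[BKK23]{BKK}
L.~Bary-Soroker, D.~Koukoulopoulos, and G.~Kozma.
Irreducibility of random polynomials: general measures.
{\em Invent. Math.}, 233:1041--1120, 2023.

\bibitem[BV19]{BV}
E.~Breuillard and P.~P. Varj\'u.
Irreducibility of random polynomials of large degree.
{\em Acta Math.}, 223:195--249, 2019.

\bibitem[DM96]{DM}
J.~D. Dixon and B.~Mortimer.
{\em Permutation groups}, volume 163 of {\em Graduate Texts in Mathematics}.
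Springer, 1996.

\bibitem[EFG17]{EFG}
S.~Eberhard, K.~Ford, and B.~Green.
Invariable generation of the symmetric group.
{\em Duke Math. J.}, 166:1573--1590, 2017.

\bibitem[Jon08]{Jon}
R.~Jones.
The density of prime divisors in the arithmetic dynamics of quadratic polynomials.
{\em J. Lond. Math. Soc. (2)}, 78:523--544, 2008.

\bibitem[Kad20]{Kad}
B.~Kadets.
Large arboreal Galois representations.
{\em J. Number Theory}, 210:416--430, 2020.

\bibitem[KNR24]{KNR}
J.~K\"onig, D.~Neftin, and S.~Rosenberg.
Polynomial compositions with large monodromy groups and applications to arithmetic dynamics.
arXiv:2401.17872, 2024.

\bibitem[Kog26]{Kog}
C.~Kogler.
The Odlyzko--Poonen conjecture on irreducibility of random polynomials.
arXiv:2609.26771, 2026.

\bibitem[Kon99]{Kon}
S.~V. Konyagin.
On the number of irreducible polynomials with $0,1$ coefficients.
{\em Acta Arith.}, 88:333--350, 1999.

\bibitem[Loo19]{Loo}
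N.~Looper.
Dynamical Galois groups of trinomials and Odoni's conjecture.
{\em Bull. Lond. Math. Soc.}, 51:278--292, 2019.

\bibitem[{\L}P93]{LP}
T.~{\L}uczak and L.~Pyber.
On random generation of the symmetric group.
{\em Combin. Probab. Comput.}, 2:505--512, 1993.

\bibitem[Odo85]{Odo}
R.~W.~K. Odoni.
The Galois theory of iterates and composites of polynomials.
{\em Proc. Lond. Math. Soc. (3)}, 51:385--414, 1985.

\bibitem[OP93]{OP}
A.~M. Odlyzko and B.~Poonen.
Zeros of polynomials with $0,1$ coefficients.
{\em Enseign. Math. (2)}, 39:317--348, 1993.

\bibitem[PPR16]{PPR}
R.~Pemantle, Y.~Peres, and I.~Rivin.
Four random permutations conjugated by an adversary generate $S_n$ with high probability.
{\em Random Structures Algorithms}, 49:409--428, 2016.

\bibitem[Shm23]{Shm}
R.~Shmueli.
The expected number of roots over the field of $p$-adic numbers.
{\em Int. Math. Res. Not. IMRN}, 2023.

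\bibitem[Spe18]{Spe}
J.~Specter.
Polynomials with surjective arboreal Galois representations exist in every degree.
arXiv:1803.00434, 2018.

\end{thebibliography}

\end{document}
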